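\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Res}{\mathrm{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title[Model completeness of semisimple groups]{Model completeness of semisimple groups, split and non-split}
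\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C10; Secondary 03C60, 20G15}
\thanks{\textit{Key words and phrases}. model completeness, anisotropic groups, large fields}

\begin{document}

\begin{abstract}
We show that $G(K)$ is model complete for every semisimple group $G$ over a real closed or $p$-adically closed field $K$, and for every isotropic simple group $G$ over a model complete field $K$. The proof uses a Borel-Tits theorem for a class of anisotropic groups over large fields. We also show that a split semisimple group has model complete groups of points over all model complete fields exactly when it is a direct product of simple groups. This extends and corrects a theorem of Hoffmann, Kowalski, Tran and Ye.
\end{abstract}

\maketitle

\section{Introduction}
Our aim is to find out when the group of rational points of a semisimple algebraic group inherits model completeness from its field. A structure is \emph{model complete} if all embeddings between models of its theory are elementary. Fields are taken in the language of rings and groups in the language of groups, with no added constants. The classical model complete fields are $\mathbb{C}$, $\Rr$ and $\Qq_p$. Much wilder ones were constructed by Johnson and Ye \cite{JY}.

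The question was first studied by Hoffmann, Kowalski, Tran and Ye. The main theorem of \cite{HKTY} asserts that $G(K)$ and its commutator group $G(K)'$ are model complete when $K$ is model complete and $G$ is semisimple and split. In \cite[Remark 3.5]{HKTY}, they predict an extension to the groups covered by the Borel-Tits Theorem. They also suggest that anisotropic groups, such as the prosolvable groups $\SL_1(D)$ over $\Qq_p$, might give counterexamples.

By a \emph{simple} algebraic group we mean an absolutely almost simple one. It is \emph{isotropic} if it contains a non-trivial split torus. It is of \emph{inner type $A$} if its simply connected cover is the norm one group $\SL_1(D)$ of a central simple algebra $D$. A field $K$ is \emph{large} if it is existentially closed in $K((\eps))$ \cite{Pop}, and \emph{$p$-adically closed} if it is elementarily equivalent to a finite extension of $\Qq_p$. We prove the following (see Theorem \ref{main}, Corollary \ref{local} and Theorem \ref{split}).

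\begin{theorem*}\leavevmode
\begin{enumerate}
\item If $K$ is real closed or $p$-adically closed, then $G(K)$ is model complete for every semisimple group $G$ over $K$.
\item Let $G$ be a simple group over a model complete field $K$. Suppose that $G$ is isotropic, or that $K$ is large of characteristic $0$ and $G$ has a $K$-subgroup of inner type $A$. Then $G(K)$ is model complete.
\item Let $G\neq 1$ be a split semisimple group over $\Zz$. For an infinite field $K$, the group $G(K)'$ is model complete if and only if $K$ is. The group $G(K)$ is model complete for every model complete field $K$ if and only if $G$ is a direct product of simple groups.
\end{enumerate}
\end{theorem*}

In particular, compact connected semisimple Lie groups and the $p$-adic groups $\SL_1(D)$ are model complete. All our proofs that a group is model complete go through Theorem \ref{main}, which also allows products, restrictions of scalars and intermediate subgroups.

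By Item (3), the assertion of \cite{HKTY} about $G(K)$ is false as stated. It fails for the split group $\SO_4=(\SL_2\times\SL_2)/\mu_2$ over a suitable model complete field. The gap is in the proof of \cite[Proposition 2.25]{HKTY}, where certain groups are taken to be definable in two unrelated copies of the field. For $\SO_4$, one also needs the identification between the square classes of the two copies. The assertion of \cite{HKTY} about $G(K)'$ is correct, and so is the one about $G(K)$ over $\mathbb{C}$, $\Rr$ and $\Qq_p$. Our proofs do not depend on the results of \cite{HKTY}.

We keep the strategy of \cite{HKTY}, which is to show that group embeddings come from field embeddings. Fr\k{a}cek and Kowalski \cite{FK} used it to show that the Heisenberg group over $K$ is model complete exactly when $K$ is. For isotropic groups, the necessary rigidity is due to Borel and Tits \cite{BT}. For anisotropic groups, the closest earlier results known to us are those of Weisfeiler on forms of $\mathrm{PGL}_2$ \cite{W1} and on groups over real closed fields \cite{W2}; see also \cite{PPS}.

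Our main tool is Theorem \ref{rigid}, a Borel-Tits theorem which needs no unipotent elements. It rests on the observation that the invertible points of a line in $D$ lie in a coset of a commutative subgroup of $D^\times$. Hence commutation relations suffice to carry out von Staudt's constructions of sum and product. Lemma \ref{powers} then reduces model completeness to a statement about high powers of endomorphisms, which removes the difficulties caused by centres and by permutations of factors. The fields for the negative part of Item (3) come from Proposition \ref{companion}.

Section 2 contains these intermediate results. Section 3 contains the proof of the Main Theorem and a description of the cases which remain open.

\section{Homomorphisms between groups of rational points}
We recall the classical facts in Subsection \ref{secclass} and prove the anisotropic Borel-Tits theorem in Subsections \ref{secring} and \ref{secbt}. Subsection \ref{secsf} passes to semisimple groups, and Subsection \ref{secmt} gives two model-theoretic lemmas. Subsection \ref{secfield} is independent of the others and is needed only for the counterexamples.

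\subsection{Classical results on algebraic groups}\label{secclass}
Semisimple groups are connected. Over an infinite field they are unirational, so their rational points are Zariski dense \cite[18.2, 18.3]{Bor}. We write $\Res_{E/L}$ for restriction of scalars and $g\mapsto\bar g$ for the map $G\to G_{\ad}$ to the adjoint group. If $H$ is defined over $L$ and $\varphi:L\to M$ is a field embedding, then ${}^\varphi H$ is the base change of $H$. The induced map $H(L)\to{}^\varphi H(M)$ is again called $\varphi$.

\begin{theorem}\label{classical}
Let $H$ be a simple group over an infinite field $L$. Let $H^+$ be the subgroup of $H(L)$ generated by the rational points of the unipotent radicals of the parabolic $L$-subgroups.
\begin{enumerate}
\item If $H$ is isotropic, then $H^+$ is Zariski dense and perfect, and its proper normal subgroups are central in $H$.
\item Let $H$ be isotropic, $H^+\leqslant W\leqslant H(L)$, and let $S$ be a simple adjoint group over a field $M$. Every homomorphism $W\to S(M)$ with Zariski dense image is the restriction of $\beta\circ\varphi$ for a unique pair consisting of a field embedding $\varphi:L\to M$ and an $M$-isogeny $\beta:{}^\varphi H\to S$ with $\mathrm{d}\beta\neq0$.
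\item Let $H$ be adjoint, $\varphi:L\to L$ a field embedding and $\beta:{}^\varphi H\to H$ an isogeny. Then $\beta\circ{}^\varphi\beta$ is a (possibly trivial) power of the Frobenius morphism followed by an isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
For Item (1), see \cite{Tits} and \cite[\S6]{BT}. Item (2) is \cite[(A)]{BT}. By the classification of isogenies \cite[\S3]{BT}, an isogeny of simple adjoint groups has the form in Item (3) unless it exchanges long and short roots. The isogeny $\beta$ exchanges them if and only if ${}^\varphi\beta$ does, so the composition does not.
\end{proof}

\begin{definition}\label{adm}
A simple group $H$ over an infinite field $L$ is \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(a)] $H$ is isotropic.
\item[(b)] $L$ is large of characteristic $0$, and there are a finite extension $E/L$, a central simple $E$-algebra $D$ of degree $n\geqslant2$, and an $L$-homomorphism $\eta:\Res_{E/L}\SL_1(D)\to H$ with finite kernel.
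\end{enumerate}
\end{definition}
Largeness is an elementary property, so admissibility passes to elementary extensions of $L$.

\begin{lemma}\label{localadm}
Every simple group over a real closed or $p$-adically closed field is admissible.
\end{lemma}
\begin{proof}
These fields are large, and we may assume that the group is anisotropic. Over a real closed field, the non-trivial Galois automorphism acts by $-1$ on the characters of a maximal torus. Hence two opposite root groups generate a subgroup of type $A_1$ defined over the field. Its simply connected cover is $\SL_1(D)$ for a quaternion algebra $D$.

Over a finite extension of $\Qq_p$, anisotropic simple groups are of inner type $A$ \cite[Theorem 6.5]{PR}. In other words, an absolutely simple Lie algebra of dimension $d$ with no non-zero nilpotent element is isomorphic to $[D,D]$ for a central simple algebra $D$ of dimension $d+1$. For each $d$, this is a first-order statement about the field.
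\end{proof}

\subsection{Algebraic rings}\label{secring}
In this subsection, $L$ is a field of characteristic $0$, $F=L((\eps))$ and $O=L[[\eps]]$. An \emph{ideal} is a set $\eps^kO$ with $k\geqslant1$. We fix an algebraically closed field $\Omega$ of characteristic $0$, and \emph{definable} means definable in $\Omega$ with parameters.

The idea of attaching an algebraic ring to an abstract representation is taken from \cite{KS} and \cite{Rap}, where the ring is built on a root subgroup. We have no root subgroups, so we first build the additive group by a version of the Weil-Hrushovski group chunk argument.

\begin{lemma}\label{ring}
Let $\fa$ be an ideal and $\lambda:\fa\to\Omega^N$ an injective map. Suppose that there are definable functions $\delta,\mu$ such that for all $s,t\in\fa$ we have
$$\lambda(s-t)=\delta(\lambda(s),\lambda(t)),\qquad\lambda(st)=\mu(\lambda(s),\lambda(t)).$$
Then there are a finite-dimensional commutative $\Omega$-algebra $A$, a unital ring homomorphism $\iota:F\to A$ and a definable map $\Lambda:A\to\Omega^N$ such that $\lambda=\Lambda\circ\iota$ on some ideal.
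\end{lemma}
\begin{proof}
We shrink $\fa$ and choose a definable set $X\supseteq\lambda(\fa)$ so that the Morley rank, and then the Morley degree, of $X$ are as small as possible. ``Almost everywhere'' means outside a definable subset of $X$ of smaller rank. By minimality, a definable condition which holds on $\lambda(\fa)$ holds almost everywhere.

\medskip\noindent{\bf Claim 1.} There are a connected commutative algebraic group $\CA$, a homomorphism $j:\fa\to\CA$ and definable maps $J,\Lambda$ with $j=J\circ\lambda$ and $\lambda=\Lambda\circ j$. Moreover, $j(\mathfrak b)$ is Zariski dense in $\CA$ for every ideal $\mathfrak b\subseteq\fa$.

\begin{proof}[Proof of Claim 1]
Let $\mathcal B$ be the group of definable injections from almost all of $X$ into $X$, modulo equality almost everywhere. Rank is definable in families. Hence the elements of $\mathcal B$ given by one definable family of maps form a definable set (after elimination of imaginaries), and the group operations are definable on such sets.

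For $s\in\fa$, the map $\tau_s=\delta(\,\cdot\,,\lambda(s))$ sends $\lambda(t)$ to $\lambda(t-s)$. So, almost everywhere, $\tau_s$ takes values in $X$, $\tau_0$ is the identity and $\tau_s\tau_t=\tau_{s+t}$. We get a homomorphism $j:\fa\to\mathcal B$ whose image lies in a definable set. Let $Y\supseteq j(\fa)$ be a definable subset of $\mathcal B$ of least rank and degree. The elements $b\in\mathcal B$ for which $bY\triangle Y$ has smaller rank than $Y$ form a subgroup. It is contained in $YY^{-1}$, hence definable, and it contains $j(\fa)$ by the choice of $Y$. Definable groups are definably isomorphic to algebraic groups \cite[Theorem 4.13]{Poi}, and we let $\CA$ be the Zariski closure of $j(\fa)$. It is commutative, and it is connected because $\fa$ is divisible.

By construction, $j=J\circ\lambda$ for a definable map $J:\Omega^N\to\CA$. Conversely, $\lambda(s)$ is the value taken almost everywhere by $x\mapsto\delta(x,\tau_s(x))$, which gives $\Lambda$. If $\CA'$ is the closure of $j(\mathfrak b)$, then $\Lambda(\CA')\supseteq\lambda(\mathfrak b)$. Therefore
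$$\dim\CA'\geqslant\dim X\geqslant\dim J(X)=\dim\CA,$$
and $\CA'=\CA$.
\end{proof}

\noindent{\bf Claim 2.} There is a morphism $\CA^2\to\CA$ sending $(j(s),j(t))$ to $j(st)$ for all $s,t\in\fa$.

\begin{proof}[Proof of Claim 2]
The definable map $m(x,y)=J(\mu(\Lambda(x),\Lambda(y)))$ has this effect. As the characteristic is $0$, it is a morphism on a dense open set $V\subseteq\CA^2$. For $s',t'\in\fa$, put $x'=j(s')$ and $y'=j(t')$. The expression
$$m(x+x',y+y')-m(x+x',y')-m(x',y+y')+j(s't')$$
defines a morphism on the open set of those $(x,y)$ for which the three arguments of $m$ lie in $V$. This morphism also sends $(j(s),j(t))$ to $j(st)$. Since $j(\fa)^2$ is dense, these open sets cover $\CA^2$ and the morphisms agree on the overlaps.
\end{proof}

By density, Claim 2 makes $\CA$ a commutative associative ring, and $j$ is a ring homomorphism. For $0\neq s\in\fa$, the closed subgroup $j(s)\CA$ contains $j(s\fa)$, so it equals $\CA$. Take $e\in\CA$ with $j(s)e=j(s)$. Then $e$ is an identity element, and $j$ maps all non-zero elements to units. Hence $j$ extends to a unital homomorphism $\iota:F\to\CA$.

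Finally, send $x\in\CA$ to the differential at $0$ of multiplication by $x$. This is a ring homomorphism and a morphism $\CA\to\mathrm{End}_\Omega(\mathrm{Lie}\,\CA)$. In characteristic $0$ it is injective, and its image, being a closed additive subgroup, is a linear subspace. This image is the required algebra $A$.
\end{proof}

\subsection{Borel-Tits Theorem over large fields}\label{secbt}
We keep the notation of Subsection \ref{secring}. In the next two propositions, $H,E,D,n,\eta$ are as in Definition \ref{adm}(b), and
$$\rho:H(F)\to\GL_N(\Omega)$$
is a group homomorphism with finite kernel.

\begin{prop}\label{curve}
There are $\iota:F\to A$ as in Lemma \ref{ring}, a definable map $\Lambda:A\to\GL_N(\Omega)$ and a rational map $\gamma:\mathbb A^1\dashrightarrow H$ over $F$ such that $\gamma(0)=1$, $\gamma'(0)\neq0$ and $\rho\circ\gamma=\Lambda\circ\iota$ on some ideal.
\end{prop}
\begin{proof}
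Put $E_F=E((\eps))$, $D_F=D((\eps))$ and $U_k=1+\eps^kD[[\eps]]$. The group $1+\eps E[[\eps]]$ is uniquely divisible, so
$$\theta(u)=u\cdot\mathrm{Nrd}(u)^{-1/n}$$
defines a homomorphism $U_1\to U_1\cap\SL_1(D_F)$. Let $\sigma=\rho\circ\eta\circ\theta$. Since $U_1$ is torsion-free, $\sigma$ is injective on $U_1\cap\SL_1(D_F)$.

We fix $k$ such that the Zariski closure $C$ of $\sigma(U_k)$ is minimal, and we let $Z$ be the centre of $C$. If $u\in U_k$ and $\sigma(u)\in Z$, then all the commutators $[u,v]$ with $v\in U_k$ are trivial. Thus
\begin{equation}\label{scalar}
u\in U_k\ \text{ and }\ \sigma(u)\in Z\quad\Longrightarrow\quad u\in E_F.
\end{equation}
For $x\in D_F$, let $T_x$ be the commutative group $U_k\cap E_F[x]$. We call a pair $(x,g)\in D_F\times D_F^\times$ \emph{generating} if
$$D_F=\sum_{0\leqslant i<n^2}g^iE_F[x]g^{-i}.$$

\noindent{\bf Claim 1.} Being generating is a non-empty Zariski open condition over $E_F$. If $(x,g)$ is generating and $g\in U_k$, then the centralizer of $\sigma(T_x)\cup\{\sigma(g)\}$ in $C$ is $Z$.

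\begin{proof}[Proof of Claim 1]
The condition says that the elements $g^ix^jg^{-i}$ with $i<n^2$ and $j<n$ span $D_F$, so it is open. We check that it is non-empty in a matrix algebra over an algebraically closed field. Let $g$ be diagonal, with the ratios of its entries in different positions pairwise distinct and different from $1$. For every matrix $y$, the span of the $g^iyg^{-i}$ contains the diagonal part of $y$ and each of its off-diagonal components. A generic $x$ has no zero entries, and the diagonal parts of $1,x,\ldots,x^{n-1}$ are linearly independent. So $(x,g)$ is generating.

For a generating pair, the map $(h_i)_i\mapsto\prod_ig^ih_ig^{-i}$ from $E_F[x]^{n^2}$ to $D_F$ has surjective differential at $(1,\ldots,1)$. By the implicit function theorem, the group generated by $T_x$ and $g$ contains some $U_{k'}$. By the choice of $k$, its image under $\sigma$ is dense in $C$.
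\end{proof}

Let $a,b\in\eps^kD[[\eps]]$, to be chosen below. For a point $p=(p_1,p_2)\in O^2$ we put
$$u_p=1+p_1a+p_2b\in U_k,\qquad\langle p\rangle=\sigma(u_p)Z\in C/Z.$$
For each line $\ell\subset F^2$ defined over $\Qq$, we fix a rational point $o\in\ell$ and a rational direction vector $(w_1,w_2)$, and we put $x_\ell=(w_1a+w_2b)u_o^{-1}$.

\medskip\noindent{\bf Claim 2.} There is a definable function $I_\ell$ with the following property. Suppose that $p\neq q$ are in $O^2$, that $r\in\ell\cap O^2$ lies on the line through $p$ and $q$, and that $(x_\ell,u_pu_q^{-1})$ is generating. Then $\langle r\rangle=I_\ell(\langle p\rangle,\langle q\rangle)$.

\begin{proof}[Proof of Claim 2]
Since $r\in\ell$, we have $u_ru_o^{-1}\in1+Fx_\ell$, so $u_ru_o^{-1}\in T_{x_\ell}$. Writing $r-q=\kappa(p-q)$ with $\kappa\in F$, we also have
$$u_ru_q^{-1}=1+\kappa(u_pu_q^{-1}-1).$$
Hence $\xi=\sigma(u_r)$ satisfies the following two conditions:
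\begin{itemize}
\item $\xi\sigma(u_o)^{-1}$ centralizes $\sigma(T_{x_\ell})$;
\item $\xi\sigma(u_q)^{-1}$ commutes with $\sigma(u_p)\sigma(u_q)^{-1}$.
\end{itemize}
Centralizers are Zariski closed, so these are definable conditions on $\xi Z$, $\langle p\rangle$ and $\langle q\rangle$. If $\xi'\in C$ satisfies them too, then $\xi'\xi^{-1}\in Z$ by Claim 1.
\end{proof}

We apply Claim 2 to the five configurations below. Here $s,t\in\eps O$, and $X,Y$ are the coordinates of the plane.
$$\begin{array}{c|c|c|c}
p&q&\ell&r\\ \hline
(s/2,0)&(0,-1)&Y=1&(s,1)\\
(t,1)&(0,0)&Y=-1&(-t,-1)\\
(s,1)&(-t,-1)&Y=0&((s-t)/2,0)\\
(t/2,0)&(1,1)&X=0&(0,t/(t-2))\\
(s,1)&(0,t/(t-2))&Y=0&(st/2,0)
\end{array}$$
For $s=t=0$, the vectors $p-q$ and $(w_1,w_2)$ are linearly independent in each row. So the rational map $(a,b)\mapsto(x_\ell,u_pu_q^{-1})$ has invertible differential at $(0,0)$, and it is dominant. The set $\eps^kD[[\eps]]$ is Zariski dense in $D_F$. Therefore we can choose $a,b$, with $a\notin E_F$, so that all five pairs are generating for $s=t=0$. By continuity, they are generating for all $s,t$ in some ideal $\fa$.

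For $t\in\fa$, let $\lambda(t)=\langle(t/2,0)\rangle$, a point of the affine variety $C/Z$. This map is injective by \eqref{scalar}, since $a\notin E_F$. The first three rows express $\lambda(s-t)$ as a definable function of $\lambda(s)$ and $\lambda(t)$. The first row and the last two do the same for $\lambda(st)$. So Lemma \ref{ring} applies to $\lambda$.

Take $c\in U_k$ not commuting with $a$, and put $\gamma(t)=\eta([1+ta/2,c])$. Then $\gamma(0)=1$ and $\gamma'(0)=\mathrm d\eta(a-cac^{-1})/2\neq0$. Moreover, $\rho(\gamma(t))=[\sigma(1+ta/2),\sigma(c)]$ is a definable function of $\lambda(t)$, hence of $\iota(t)$.
\end{proof}

We embed $H$ in some $\GL_r$ over $L$, and let $W_k$ be the kernel of the reduction map $H(O)\to H(O/\eps^k)$. The groups $W_k$ are Zariski dense in $H$ and form a basis of neighbourhoods of $1$ in $H(F)$. They are divisible, as the exponential and logarithm series show. So the Zariski closure of any homomorphic image of $W_k$ in an algebraic group is connected.

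\begin{prop}\label{germ}
For large $k$, the Zariski closure $C_\rho$ of $\rho(W_k)$ does not depend on $k$ and has a simple adjoint quotient. For every such quotient $q:C_\rho\to S$, there are a field embedding $\varphi:F\to\Omega$ and an isogeny $\beta:{}^\varphi H\to S$ such that $q\circ\rho=\beta\circ\varphi$ on $W_k$.
\end{prop}
\begin{proof}
The closures decrease, so they stabilize. The finite group $\ker\rho$ is central and $W_k$ is not solvable. Hence the connected group $C_\rho$ is not solvable, which gives the first assertion.

Take $A,\iota,\Lambda,\gamma$ from Proposition \ref{curve}, and an ideal $\fa$ on which $\rho\circ\gamma=\Lambda\circ\iota$. The adjoint representation is irreducible, so there are $g_1,\ldots,g_d\in H(F)$ such that the vectors $\Ad(g_i)\gamma'(0)$ form a basis of the Lie algebra. The map
$$\Theta(t_1,\ldots,t_d)=\prod_{i=1}^dg_i\gamma(t_i)g_i^{-1}$$
is then \'etale on an affine Zariski neighbourhood $V$ of $0$. By the inverse function theorem, $\Theta(\fa^d\cap V(F))$ contains $W_k$ for large $k$.

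We regard $A$ as an $F$-algebra via $\iota$. Then $H(A)$ is a linear algebraic group over $\Omega$. Let $\CG$ be the Zariski closure of
$$\{(\iota(g),\rho(g))\mid g\in W_k\}\leqslant H(A)\times\GL_N(\Omega).$$
This subgroup lies in the definable set
$$\Big\{\Big(\Theta(x),\prod_i\rho(g_i)\Lambda(x_i)\rho(g_i)^{-1}\Big)\ \Big|\ x\in V(A)\Big\},$$
which therefore contains a dense open subset of $\CG$. Since $\Theta$ is \'etale and $A$ is Artinian, the map $\Theta:V(A)\to H(A)$ has finite fibres. So the projection $\CG\to H(A)$ has finite kernel. This kernel is central, as $\CG$ is connected.

Let $\chi_1,\ldots,\chi_e:A\to\Omega$ be all the $\Omega$-algebra homomorphisms, and let $\varphi_i=\chi_i\circ\iota$. They induce morphisms $\CG\to{}^{\varphi_i}H_{\ad}$, which are onto because $W_k$ is dense in $H$. Let $N_i$ be their kernels. The ideal $\bigcap_i\ker\chi_i$ is nilpotent, so the group $\bigcap_iN_i$ is solvable.

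The second projection followed by $q$ maps $\CG$ onto the abstractly simple group $S(\Omega)$. The image of each $N_i$ is trivial or equal to $S(\Omega)$. If none were trivial, then the iterated commutator $[N_1,[N_2,\ldots]]\leqslant\bigcap_iN_i$ would map onto $S(\Omega)$, which is impossible. Hence $\CG\to S$ factors through some ${}^{\varphi_i}H_{\ad}$, and this gives $\varphi$ and $\beta$.
\end{proof}

We now return to arbitrary characteristic.

\begin{theorem}\label{rigid}
Let $H$ be an admissible simple group over $L$, and let $M$ be a field of the same characteristic as $L$.
\begin{enumerate}
\item If $f:H(L)\to\GL_N(M)$ is a homomorphism with finite kernel and $C$ is the Zariski closure of its image, then $\dim C/Z(C)\geqslant\dim H$.
\item Let $S$ be a simple adjoint group over $M$, and let $f:H(L)\to S(M)$ be a homomorphism with finite kernel and Zariski dense image. Then $f=\beta\circ\varphi$ for a field embedding $\varphi:L\to M$ and an $M$-isogeny $\beta:{}^\varphi H\to S$ with $\mathrm d\beta\neq0$.
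\end{enumerate}
\end{theorem}
\begin{proof}
For Item (1), it is enough to find, over some algebraically closed extension of $M$, a closed subgroup of $C$ having a simple adjoint quotient of dimension $\dim H$.

Suppose that $H$ is isotropic. By Theorem \ref{classical}(1), the closure of $f(H^+)$ is connected and not solvable. So it has a simple adjoint quotient, whose dimension is $\dim H$ by Theorem \ref{classical}(2). Item (2) is a special case of Theorem \ref{classical}(2).

Suppose now that Definition \ref{adm}(b) holds. Since $L$ is large, $F=L((\eps))$ embeds over $L$ in an ultrapower of $L$. Let $\Omega$ be the corresponding ultrapower of $M^{\mathrm{alg}}$. The ultrapower of $f$ restricts to a homomorphism $\rho$ on $H(F)$ which extends $f$ and has finite kernel. In Item (1), $\rho$ takes values in $C(\Omega)$, so the subgroup $C_\rho$ from Proposition \ref{germ} is as required.

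In Item (2), $\rho$ takes values in $S(\Omega)$. Every conjugate of $W_k$ contains some $W_{k'}$, so the dense group $\rho(H(F))$ normalizes $C_\rho$. Hence $C_\rho=S$, and Proposition \ref{germ} gives $\varphi:F\to\Omega$ and $\beta$ with $\rho=\beta\circ\varphi$ on $W_k$. For $g\in H(F)$, the elements $\rho(g)$ and $\beta(\varphi(g))$ act in the same way by conjugation on the dense group $\rho(W_k\cap g^{-1}W_kg)$. As $S$ is adjoint, they are equal.

It remains to descend to $M$. For $g\in H(L)$, we have
$$\varphi(\mathrm{tr}\,\Ad(g))=\mathrm{tr}\,\Ad(f(g))\in M.$$
Since $H$ is unirational and $\mathrm{tr}\,\Ad$ is not constant, there is a non-constant $R\in L(X)$ such that $\varphi(R(t))\in M$ for all but finitely many $t\in L$. Let $\omega\in\mathrm{Aut}(\Omega/M)$ and $\psi=\omega\circ\varphi$. Then ${}^\varphi R(\varphi(t))={}^\psi R(\psi(t))$ for these $t$. The Zariski closure of the additive group $\{(\varphi(t),\psi(t))\mid t\in L\}$ is a linear subspace of $\Omega^2$ containing $(1,1)$. It is not $\Omega^2$, because $R$ is not constant. So $\psi=\varphi$ on $L$. As $\omega$ was arbitrary, $\varphi(L)\subseteq M$. Finally, $\beta$ maps the dense set $\varphi(H(L))$ of $M$-points to $M$-points, so it is defined over $M$.
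\end{proof}

\subsection{Several fields}\label{secsf}
We describe semisimple groups through their simple factors, each over its own field.

\begin{ass}\label{setup}
We assume the following.
\begin{enumerate}
\item $K$ is an infinite field and $K_1,\ldots,K_l$ are finite separable extensions of $K$, where $l\geqslant1$.
\item $H_i$ is an admissible simple group over $K_i$, with adjoint group $S_i$.
\item $H=\prod_i\Res_{K_i/K}H_i$, and $\pi:H\to G$ is a central isogeny over $K$.
\item $\Gamma$ is a group with $\pi(H(K))\leqslant\Gamma\leqslant G(K)$.
\end{enumerate}
\end{ass}
Then $G_{\ad}(K)=\prod_iS_i(K_i)$, and we write $\bar g=(\bar g_1,\ldots,\bar g_l)$. Conjugation by $g\in G(K)$ preserves $\pi(H(K))$, and there it is induced by the natural action of $\bar g$ on $H(K)$. The next result generalizes \cite[Theorem 2.11]{HKTY} in the case of an adjoint target.

\begin{prop}\label{product}
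Under Assumption \ref{setup}, let $S'_1,\ldots,S'_l$ be simple adjoint groups over fields $M_1,\ldots,M_l$ of the same characteristic as $K$, with $\sum_i\dim S'_i=\sum_i\dim S_i$. Let $f:\Gamma\to\prod_iS'_i(M_i)$ be a homomorphism with finite kernel. Then there are a permutation $\tau$, field embeddings $\varphi_i:K_i\to M_{\tau(i)}$ and isogenies $\beta_i:{}^{\varphi_i}S_i\to S'_{\tau(i)}$ such that
$$f(g)_{\tau(i)}=\beta_i(\varphi_i(\bar g_i))\qquad(g\in\Gamma,\ 1\leqslant i\leqslant l),$$
and such that the induced isogenies ${}^{\varphi_i}H_i\to S'_{\tau(i)}$ have non-zero differentials.
\end{prop}
\begin{proof}
We embed all the $M_i$ in one algebraically closed field and form $S'=\prod_iS'_i$ over it. Let $C_i\leqslant S'$ be the Zariski closure of $f(\pi(H_i(K_i)))$. These groups commute with each other, so the kernel of the multiplication map $\prod_iC_i\to S'$ lies in $\prod_iZ(C_i)$. By Theorem \ref{rigid}(1),
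$$\dim(C_1\cdots C_l)\geqslant\sum_i\dim C_i/Z(C_i)\geqslant\dim S'.$$
Thus $C_1\cdots C_l=S'$ and each $C_i$ is normal. So each $C_i$ is the product of a non-empty set of factors of $S'$. These $l$ sets are disjoint, since the $C_i$ commute. Hence $C_i=S'_{\tau(i)}$ for a permutation $\tau$.

Theorem \ref{rigid}(2) now gives $\varphi_i$ and isogenies ${}^{\varphi_i}H_i\to S'_{\tau(i)}$. They factor through ${}^{\varphi_i}S_i$ because their targets are adjoint. The formula in the statement defines a homomorphism $f'$ on $\Gamma$ which agrees with $f$ on the normal subgroup $\pi(H(K))$. For $g\in\Gamma$, the element $f'(g)^{-1}f(g)$ centralizes the dense image of this subgroup, so it is trivial.
\end{proof}

\subsection{Some model theory}\label{secmt}
We use Robinson's test \cite[Theorem 8.3.1]{Hod}: a theory is model complete if each of its models is existentially closed in every larger model. Passing to large models in order to deal only with groups of rational points is an idea of Johnson \cite[Theorem 2.17]{HKTY}. We arrange in addition that the source and the target coincide, so that the embedding can be iterated.

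\begin{lemma}\label{powers}
Let $\Gamma$ be a group definable with parameters in a field $K$. Suppose that, for every $L\succcurlyeq K$, every injective endomorphism of $\Gamma(L)$ has a positive power which is elementary. Then $\Gamma$ is model complete.
\end{lemma}
\begin{proof}
Let $f:\Gamma_1\to\Gamma_2$ be an embedding between models of $\mathrm{Th}(\Gamma)$. We must show that $f$ reflects existential formulas, and for this we may replace $f$ with an ultrapower. Applying the Keisler-Shelah Theorem twice, we may assume that $\Gamma_1=\Gamma_2=\Gamma(L)$ for an ultrapower $L$ of $K$. Let $f^k$ be elementary. An existential formula which holds of $f(a)$ holds of $f^k(a)$, and hence of $a$.
\end{proof}

The second lemma will be used to pass from groups back to fields.

\begin{lemma}\label{back}
Let $G\neq1$ be a split semisimple group over a prime field, with simply connected cover $\pi:H=H_1\times\ldots\times H_l\to G$. Let $\Gamma(-)$ be one of the functors $G(-)$ and $\pi(H(-))$. Suppose that $\varphi_1,\ldots,\varphi_l:L\to M$ are embeddings of infinite fields and that $f:\Gamma(L)\to\Gamma(M)$ is an elementary embedding with $\overline{f(g)}_i=\varphi_i(\bar g_i)$. Then there are an ultrapower $L^*$ of $L$, field embeddings $\psi_i:M\to L^*$ and a homomorphism $h:\Gamma(M)\to\Gamma(L^*)$ such that
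$$\psi_i\circ\varphi_i=\mathrm{id}_L,\qquad\overline{h(g)}_i=\psi_i(\bar g_i).$$
\end{lemma}
\begin{proof}
Since $f$ is elementary, there is an embedding $h$ of $\Gamma(M)$ in an ultrapower $\Gamma(L^*)$ of $\Gamma(L)$ such that $h\circ f$ is the inclusion. Proposition \ref{product}, applied to $g\mapsto\overline{h(g)}$, gives $\tau$, $\psi_i$ and $\beta_i$. By restricting $h\circ f$ to $\pi(H_i(L))$, we see that $\tau(i)=i$ and that $\beta_i(\psi_i\varphi_i(\bar g))=\bar g$ for $g\in H_i(L)$. The uniqueness in Theorem \ref{classical}(2) gives $\psi_i\circ\varphi_i=\mathrm{id}_L$ and $\beta_i=\mathrm{id}$.
\end{proof}

\subsection{Fields excluding a configuration}\label{secfield}
Here we adapt the curve-excluding fields of Johnson and Ye \cite{JY}; see also \cite{SY}. As in their work, the model companion exists because maps to a curve of genus at least $2$ have bounded degree.

We fix $l\geqslant2$ and positive integers $m,e_1,\ldots,e_l$ with $m\nmid e_1$. For $i=0,1,2$, we choose a square-free polynomial
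$$P_i=-(p_i^2+q_i^2)\in\Qq[u],\qquad p_i\text{ monic of degree }3,\quad\deg q_i\leqslant2,$$
and let $B_i$ be the curve $v^2=P_i(u)$, of genus $2$. We require that the $B_i$ are pairwise non-isomorphic over $\mathbb C$, and that their only non-trivial automorphism over $\mathbb C$ is $v\mapsto-v$. A general choice works, since every monic complex sextic has the form $(p+\sqrt{-1}q)(p-\sqrt{-1}q)$.

We will use two standard facts over algebraically closed fields of characteristic $0$. A rational map from a product of curves to $B_i$ factors through one of the projections, by de Franchis' finiteness theorem. A non-constant map $B_j\to B_i$ is an isomorphism by the Riemann-Hurwitz formula, so $i=j$ and the map preserves $u$.

\begin{definition}
For a field $K$ of characteristic $0$, let
$$X_i(K)=\{c\in K\mid P_i(c)\text{ is a square in }K\}.$$
Let $\CC$ be the class of fields $K$ of characteristic $0$ such that:
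\begin{enumerate}
\item[(C1)] $-1$ is not a square in $K$;
\item[(C2)] for all $z\in X_0(K)$, $x_1\in X_1(K)$ and $x_2,\ldots,x_l\in X_2(K)$, the product $\prod_{i=1}^l(x_i-z)^{e_i}$ is not an $m$-th power in $K$ (in particular, it is not $0$).
\end{enumerate}
\end{definition}
Together these conditions form one universal sentence. Hence every field in $\CC$ extends to a field which is existentially closed in $\CC$. Note that (C1) prevents the $P_i$ from having roots in $K$.

\begin{prop}\label{companion}
The fields which are existentially closed in $\CC$ form an elementary class, whose theory is model complete.
\end{prop}
\begin{proof}
As for any inductive theory, this class is closed under elementary substructures. It is enough to show that it is closed under ultraproducts. Then it is elementary \cite[Section 9.5]{Hod}, and Robinson's test applies.

Let $K$ be an ultraproduct of existentially closed fields $K_j\in\CC$, and let $N\in\CC$ be a finitely generated extension of $K$. We must show that $K$ is existentially closed in $N$. Write $N=K(t)[s]/(Q)$, where $t=(t_1,\ldots,t_n)$ is a transcendence basis and $Q\in K[t,s]$ is irreducible of total degree $d$. For almost all $j$, the corresponding $Q_j\in K_j[t,s]$ is irreducible and gives a field $N_j=K_j(t)[s]/(Q_j)$. The ultraproduct $N^*$ of the $N_j$ contains $N$.

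\medskip\noindent{\bf Claim 1.} $N$ is relatively algebraically closed in $N^*$.

\begin{proof}[Proof of Claim 1]
This is well known (compare \cite{DS}). Let $R^*$ be the ultraproduct of the $K_j(t)$. Suppose that $0\neq(r_j)_j\in R^*$ is a root of a polynomial over $K[t]$ with non-zero constant term. By the rational root theorem, the numerators and denominators of almost all $r_j$ have bounded degree, so $(r_j)_j\in K(t)$. Hence $R^*/K(t)$ is a regular extension, and so $N^*=R^*\otimes_{K(t)}N$ is regular over $N$.
\end{proof}

\noindent{\bf Claim 2.} $X_i(N^*)\subseteq N$.

\begin{proof}[Proof of Claim 2]
Let $c_j\in X_i(N_j)$, and let $F_j\in K_j[t,Y]$ be irreducible with $F_j(t,c_j)=0$. Its degree in $Y$ is at most $d$. Suppose that $t_k$ occurs in $F_j$, and let $\kappa$ be generated over $K_j$ by the other entries of $t$. Then $c_j$ is transcendental over $\kappa$, and the degree of $F_j$ in $t_k$ is at most $[N_j:\kappa(c_j)]$.

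Over $\kappa^{\mathrm{alg}}$, the plane curve $Q_j=0$ has at most $d$ components, each of genus at most $d^2$. The point $(c_j,\sqrt{P_i(c_j)})$ gives a non-constant map from each component to $B_i$. By the Riemann-Hurwitz formula, this map has degree at most $d^2$. Hence $[N_j:\kappa(c_j)]\leqslant2d^3$. So the $F_j$ have bounded degree and $(c_j)_j$ is algebraic over $K(t)$. We conclude by Claim 1.
\end{proof}

By the two claims, a failure of (C1) or (C2) in $N^*$ would be a failure in $N$. Hence $N_j\in\CC$ for almost all $j$. For these $j$, the field $K_j$ is existentially closed in $N_j$. So $K$ is existentially closed in $N^*$, and therefore in $N$.
\end{proof}

The next result shows that the excluded configuration can appear once we use two different copies of $z$.

\begin{prop}\label{twist}
There are fields $L\subseteq L((\eps))\subseteq M$, with $L$ and $M$ existentially closed in $\CC$, a ring homomorphism $\varphi:L\to L[[\eps]]$ congruent to the identity modulo $\eps$, and elements $z\in X_0(L)$, $x\in X_1(M)$, $y\in X_2(M)$ such that
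$$\frac{x-\varphi(z)}{y-z}\in(M^\times)^m.$$
\end{prop}
\begin{proof}
Let $L_0=\Qq(B_0\times B_1\times B_2)$, and let $z,x_0,y_0$ be the $u$-coordinates of the three factors. This field is regular over $\Qq$, so it satisfies (C1). The sets $X_i(\Qq)$ are empty. By the facts on curves recalled above, $X_0(L_0)=\{z\}$, $X_1(L_0)=\{x_0\}$ and $X_2(L_0)=\{y_0\}$. The only product to be tested in (C2) vanishes to order $e_1$ along $x_0=z$, and $m\nmid e_1$. So $L_0\in\CC$.

Let $L\supseteq L_0$ be existentially closed in $\CC$. We take a derivation $\partial$ of $L$ with $\partial z=1$, and we put $\varphi(c)=\sum_{n\geqslant0}\partial^n(c)\eps^n/n!$. Then $\varphi(z)\neq z$.

\medskip\noindent{\bf Claim 1.} The field $M_0=L((\eps))$ is in $\CC$.

\begin{proof}[Proof of Claim 1]
Condition (C1) is clear. If $c$ has negative valuation, then $P_i(c)\in-c^6(1+\eps L[[\eps]])$ is not a square. So $X_i(M_0)\subseteq L[[\eps]]$. A failure of (C2) in $M_0$ would then reduce modulo $\eps$ to a failure in $L$.
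\end{proof}

Let $x,y$ be the $u$-coordinates in the function field $M_0(B_1\times B_2)$, and put
$$w=\frac{x-\varphi(z)}{y-z},\qquad M_1=M_0(B_1\times B_2)(w^{1/m}).$$

\noindent{\bf Claim 2.} The field $M_1$ is in $\CC$.

\begin{proof}[Proof of Claim 2]
Let $k=M_0^{\mathrm{alg}}$. The $P_i$ have no roots in $M_0$. So for $c\in M_0$, the functions $x-c$ on $B_1$ and $y-c$ on $B_2$ have simple zeros. In particular, $Y^m-w$ is irreducible over $k(B_1\times B_2)$. Hence $M_1/M_0$ is regular, and (C1) holds.

Let $\widetilde B_1$ and $\widetilde B_2$ be the covers of $B_1$ and $B_2$ over $k$ obtained by extracting $m$-th roots of $x-\varphi(z)$ and $y-z$ respectively. Then $kM_1$ is contained in $k(\widetilde B_1\times\widetilde B_2)$ and is fixed by the diagonal action of $\mu_m$. A point of $B_i(M_1)$ which is not in $B_i(M_0)$ thus gives a non-constant invariant map $\widetilde B_1\times\widetilde B_2\dashrightarrow B_i$. This map factors through $\widetilde B_1$ or $\widetilde B_2$, and by invariance through $B_1$ or $B_2$. Therefore
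$$X_0(M_1)=X_0(M_0),\quad X_1(M_1)=X_1(M_0)\cup\{x\},\quad X_2(M_1)=X_2(M_0)\cup\{y\}.$$

Suppose that a product as in (C2) is an $m$-th power in $M_1$. It has the form
$$\Pi=c\,(x-z')^\alpha(y-z')^{\alpha'},$$
where $z'\in X_0(M_0)$ and $c$ is the product of the factors lying in $M_0$. Replacing $x,y$ with $x_0,y_0$, we get a product $\Pi_0=c\,(x_0-z')^\alpha(y_0-z')^{\alpha'}$ as in (C2) for $M_0$. By Claim 1, $\Pi_0$ is not an $m$-th power in $M_0$. In particular, $c\neq0$.

By Kummer theory, $\Pi w^{-j}$ is an $m$-th power in $k(B_1\times B_2)$ for some $j$. If $z'\neq\varphi(z)$, then the order along $x=\varphi(z)$ shows that $m\mid j$. Otherwise $z'\neq z$, and the order along $y=z$ shows the same. The orders along $x=z'$ and $y=z'$ now give $m\mid\alpha$ and $m\mid\alpha'$. So $c$ is an $m$-th power in $M_1$, hence in $M_0$. Then so is $\Pi_0$, a contradiction.
\end{proof}

We take for $M$ any extension of $M_1$ which is existentially closed in $\CC$.
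\end{proof}

\section{The main results}
We first prove the general positive theorem. Then we specialize it to real and $p$-adic groups, and finally we settle the split case.

\begin{theorem}\label{main}
Under Assumption \ref{setup}, suppose that the fields $K_1,\ldots,K_l$ are model complete and that $\pi(H(K))$ has finite index in $\Gamma$. Then $\Gamma$ is model complete.
\end{theorem}
\begin{proof}
The group $\Gamma$ is a finite union of cosets of $\pi(H(K))$, so it is definable in $K$. All the hypotheses pass to elementary extensions of $K$. By Lemma \ref{powers}, it is therefore enough to show that every injective endomorphism $f$ of $\Gamma$ has an elementary power.

By Proposition \ref{product}, after replacing $f$ with a power we have $\overline{f(g)}=\Phi(\bar g)$, where
$$\Phi=\prod_i\beta_i\circ\varphi_i,\qquad\varphi_i:K_i\to K_i,\qquad\beta_i:{}^{\varphi_i}S_i\to S_i.$$

\noindent{\bf Claim 1.} After replacing $f$ with a further power, we can assume that each $\beta_i$ is an isomorphism which lifts to an isomorphism ${}^{\varphi_i}H_i\to H_i$.

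\begin{proof}[Proof of Claim 1]
We pass to $f^2$, apply Theorem \ref{classical}(3) and absorb the powers of Frobenius into the $\varphi_i$. This makes each $\beta_i$ an isomorphism. It lifts to an isomorphism $\widetilde\beta_i:{}^{\varphi_i}\widetilde S_i\to\widetilde S_i$ of the simply connected covers. The map $N\mapsto\widetilde\beta_i({}^{\varphi_i}N)$ is an injection of the finite set of central $K_i$-subgroup schemes of $\widetilde S_i$ into itself. So one of its powers fixes the kernel of $\widetilde S_i\to H_i$.
\end{proof}

Let $K'_i=\varphi_i(K_i)$. Since $K_i$ is model complete, $K'_i\preccurlyeq K_i$. Hence
$$\CL'=(K'_1,\ldots,K'_l)\preccurlyeq\CL=(K_1,\ldots,K_l),$$
where both are many-sorted structures with no relations between the sorts. We use Claim 1 to identify $H_i$ with ${}^{\varphi_i}H_i$ and $S_i$ with ${}^{\varphi_i}S_i$. Then the groups $\mathbf H=\prod_iH_i(K_i)$ and $\mathbf S=\prod_iS_i(K_i)$, the map $h\mapsto\bar h$ and the action of $\mathbf S$ on $\mathbf H$ are all definable in $\CL$ over $\CL'$.

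Let $\mathbf H_0$ and $\mathbf S_0$ be the groups of $\CL'$-points of $\mathbf H$ and $\mathbf S$. Then $\Phi$ is an isomorphism $\mathbf S\to\mathbf S_0$, and it lifts to an isomorphism $\mathbf H\to\mathbf H_0$. The map $h\mapsto\bar h$ has finite fibres and $\CL'\preccurlyeq\CL$, so
\begin{equation}\label{fibre}
h\in\mathbf H\ \text{ and }\ \bar h\in\mathbf S_0\quad\Longrightarrow\quad h\in\mathbf H_0.
\end{equation}

\noindent{\bf Claim 2.} We have $\pi^{-1}(f(\Gamma))\cap\mathbf H=\mathbf H_0$ and $f(\Gamma)\pi(\mathbf H)=\Gamma$.

\begin{proof}[Proof of Claim 2]
The kernel $Z$ of $\Gamma\to\mathbf S$ is finite and $f(Z)\subseteq Z$, so $f(Z)=Z$. Hence $f(\Gamma)$ is the full preimage of $\Phi(\overline\Gamma)$ in $\Gamma$. It follows that $\pi(\mathbf H_0)\subseteq f(\Gamma)$, and \eqref{fibre} gives the first equality. By \eqref{fibre} again, $\Phi$ induces an injective endomorphism of the finite group $\overline\Gamma/\overline{\mathbf H}$. This endomorphism is onto, which gives the second equality.
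\end{proof}

By Claim 2, we can choose representatives $g_1,\ldots,g_n\in f(\Gamma)$ for $\Gamma/\pi(\mathbf H)$, and $g_ig_j=g_{k(i,j)}\pi(c_{ij})$ with $c_{ij}\in\mathbf H_0$. Consider the surjection
$$\{1,\ldots,n\}\times\mathbf H\to\Gamma,\qquad(i,h)\mapsto g_i\pi(h).$$
Its fibres are given by the cosets of the finite group $\ker(\pi)\cap\mathbf H\subseteq\mathbf H_0$. The group law is induced by
$$(i,h)\cdot(j,h')=\big(k(i,j),\ c_{ij}\,(\bar g_j^{-1}\cdot h)\,h'\big),$$
and $\bar g_j\in\mathbf S_0$. So this is an interpretation of $\Gamma$ in $\CL$ with parameters from $\CL'$. By Claim 2, its $\CL'$-points give exactly $f(\Gamma)$. Hence $f(\Gamma)\preccurlyeq\Gamma$, and $f$ is elementary.
\end{proof}

Item (2) of the Main Theorem is the case $l=1$, $K_1=K$, $H=G$ (finite structures are always model complete). Item (1) is contained in the following.

\begin{cor}\label{local}
Let $G$ be a semisimple group over a real closed or $p$-adically closed field $K$, with simply connected cover $\pi:H\to G$. Then every group between $\pi(H(K))$ and $G(K)$ is model complete. In particular, every connected semisimple linear Lie group is model complete.
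\end{cor}
\begin{proof}
Being simply connected, $H$ is a product of groups $\Res_{K_i/K}H_i$ with $H_i$ simple. Each $K_i$ is algebraically closed, real closed or $p$-adically closed. So it is model complete (see \cite{DM} for the last case), and $H_i$ is admissible by Lemma \ref{localadm}. The quotient $G(K)/\pi(H(K))$ embeds in $H^1(K,\ker\pi)$. This group is finite, because $K$ has finitely many extensions of each degree \cite[III.4.1]{Ser}. So Theorem \ref{main} applies.

A connected semisimple linear Lie group is the identity component of some $G(\Rr)$. This component is $\pi(H(\Rr))$, since $H(\Rr)$ is connected \cite[Proposition 7.6]{PR}.
\end{proof}

\begin{theorem}\label{split}
Let $G\neq1$ be a split semisimple group over $\Zz$, and let $K$ be an infinite field.
\begin{enumerate}
\item If $K$ is model complete, then so is $G(K)'$. If, moreover, $G$ is a direct product of simple groups or $K^\times/(K^\times)^m$ is finite for all $m\geqslant1$, then so is $G(K)$.
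\item If $G(K)'$ or $G(K)$ is model complete, then so is $K$.
\item If $G$ is not a direct product of simple groups, then there is a model complete field $L$ of characteristic $0$ such that $G(L)$ is not model complete.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of Items (1) and (2)]
Let $\pi:H\to G$ be the simply connected cover and $T$ a split maximal torus of $G$. The group $H(K)$ is perfect, and $G(K)=\pi(H(K))T(K)$ by the Bruhat decomposition. So $G(K)'=\pi(H(K))$, and this group contains $T(K)^m$ for some $m\geqslant1$. Item (1) follows from Theorem \ref{main}, applied to $\pi$ or, for a direct product, to the identity map of $G$.

For Item (2), let $\Gamma(-)$ be the relevant functor, and let $L\subseteq M$ be models of $\mathrm{Th}(K)$. Then $\Gamma(L)\subseteq\Gamma(M)$ are models of $\mathrm{Th}(\Gamma(K))$, so this inclusion is elementary. By Lemma \ref{back}, $M$ embeds over $L$ in an ultrapower of $L$. Hence $L$ is existentially closed in $M$, and Robinson's test applies.
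\end{proof}

The proof of Item (3) twists one simple factor by a derivation. Homomorphisms built from derivations go back to \cite[8.18]{BT}.

\begin{proof}[Proof of Item (3)]
We work over $\Qq$. The image $T_{\ad}$ of $T$ in $G_{\ad}=S_1\times\ldots\times S_l$ is a product of maximal tori of the $S_i$. So every cocharacter $\nu\in X_*(T)\subseteq X_*(T_{\ad})$ has components $\nu_1,\ldots,\nu_l\in X_*(T_{\ad})$. The group $G$ is the direct product of its simple factors if and only if these components always lie in $X_*(T)$. After renumbering, we can therefore choose $\nu\in X_*(T)$ and $\chi\in X^*(T)$ with $\langle\chi,\nu_1\rangle\notin\Zz$. We take $m\geqslant1$ with $m\chi\in X^*(T_{\ad})$, and positive integers
$$e_i\equiv\langle m\chi,\nu_i\rangle\pmod m.$$
Then $l\geqslant2$ and $m\nmid e_1$. For $\SO_4$, one can take $l=m=2$ and $e_1=e_2=1$.

Let $L,M,\varphi,x,y,z$ be given by Proposition \ref{twist} for these integers. By Proposition \ref{companion}, $L$ is model complete and $L\preccurlyeq M$. In particular, $G(L)\equiv G(M)$.

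For $g\in G(L)$, the point $(\varphi(\bar g_1),\bar g_2,\ldots,\bar g_l)\in G_{\ad}(L[[\eps]])$ reduces to $\bar g$ modulo $\eps$. The map $G\to G_{\ad}$ is \'etale. By Hensel's Lemma, this point has a unique lift $f(g)\in G(L[[\eps]])$ reducing to $g$. By uniqueness, $f$ is a homomorphism, and it is injective because $f(g)$ reduces to $g$. So we have an embedding $f:G(L)\to G(M)$.

Suppose that $f$ is elementary. Lemma \ref{back} gives $h:G(M)\to G(L^*)$ and $\psi_i:M\to L^*$ with $\psi_1(\varphi(z))=z$ and $\psi_i(z)=z$ for $i\geqslant2$. Put $d=x-\varphi(z)\in M^\times$ and $t=h(\nu(d))$. Then $\bar t=\prod_i\nu_i(\psi_i(d))$, so $t\in T(L^*)$ and
$$\prod_{i=1}^l\psi_i(d)^{\langle m\chi,\nu_i\rangle}=\chi(t)^m.$$
We have $\psi_1(d)=\psi_1(x)-z$. Since $d/(y-z)$ is an $m$-th power, $\psi_i(d)$ is $\psi_i(y)-z$ times an $m$-th power for $i\geqslant2$. Therefore
$$(\psi_1(x)-z)^{e_1}\prod_{i=2}^l(\psi_i(y)-z)^{e_i}$$
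is an $m$-th power in $L^*$. But $z\in X_0(L^*)$, $\psi_1(x)\in X_1(L^*)$ and $\psi_i(y)\in X_2(L^*)$. This contradicts (C2) for the ultrapower $L^*$ of $L$. So $f$ is not elementary, and $G(L)$ is not model complete.
\end{proof}

\begin{remark}
We finish with the hypotheses of Theorem \ref{main}.
\begin{enumerate}
\item By Theorem \ref{split}(3), the finite index hypothesis cannot be dropped.

\item Model completeness of the $K_i$ cannot be replaced with that of $K$. Johnson and Ye \cite{JY} construct a model complete field $K$ of characteristic $0$ with a finite extension $K_1$ which is $\omega$-free and pseudo algebraically closed. Such a field $K_1$ is not model complete. Indeed, let $N\succcurlyeq K_1$ be $\aleph_1$-saturated, let $k$ be its subfield of algebraic numbers, and take $a\in N^\times\setminus k^\times(N^\times)^2$. Then $N$ and $N(\sqrt a)$ are $\omega$-free pseudo algebraically closed fields with the same algebraic numbers. So they are elementarily equivalent \cite[Chapters 20 and 27]{FJ}, while the inclusion is not elementary. By Theorem \ref{split}(2), the group $(\Res_{K_1/K}\SL_2)(K)=\SL_2(K_1)$ is not model complete.

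\item We do not know whether admissibility is necessary. This leaves open the anisotropic simple groups over fields which are not large or have positive characteristic, and those which admit no homomorphism $\eta$ as in Definition \ref{adm}(b). Admissibility enters the proof of Theorem \ref{main} only through Theorem \ref{rigid}.
\end{enumerate}
\end{remark}

\end{document}
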